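\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\MCUT}{\mathsf{MaxCut}}
\newcommand{\SDP}{\mathsf{SDP}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\aGW}{\alpha_{\mathrm{GW}}}
\newcommand{\bsigma}{{\bm\sigma}}
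\newcommand{\btau}{{\bm\tau}}
\newcommand{\bg}{{\bm g}}
\newcommand{\bv}{{\bm v}}
\newcommand{\be}{{\bm e}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\di}{{\partial i}}

\begin{document}

\title{Message passing and the approximability of Maximum Cut\\ on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For graphs of maximum degree $k$, we study by how much a polynomial time algorithm for maximum cut can improve on the Goemans--Williamson ratio $\aGW\approx 0.878$. Earlier work placed this improvement between order $1/(k^2\log k)$ and, under the Unique Games Conjecture, order $1/\sqrt{k}$. We determine it up to a factor $\log k$. We develop a message passing algorithm, initialized with a solution of the semidefinite relaxation, that achieves the ratio $\aGW+\Omega(1/(k\log k))$ on every weighted graph of maximum degree $k$, and more generally on every $k$-degenerate graph. Conversely, we show that it is Unique-Games-hard, under randomized reductions, to exceed $\aGW+O(1/k)$.

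Both results attach a martingale to each vertex and extend it by an increment orthogonal to its past, as does an algorithm of El Alaoui, Montanari and Sellke on locally treelike graphs. Here no assumption on the girth is needed.
\end{abstract}

\section{Introduction}

Let $G=(V=[n],E)$ be a simple graph with positive edge weights $(w_{ij})$. The maximum cut problem asks for a partition of $V$ into two parts such that the edges joining them have the largest possible total weight. Recording the side of each vertex by a sign, we write
\begin{equation}
\MCUT(G)=\max_{\bsigma\in\{-1,+1\}^n}\cut(\bsigma)\,,\qquad
\cut(\bsigma)=\frac12\sum_{(i,j)\in E}w_{ij}(1-\sigma_i\sigma_j)\,.
\end{equation}
Replacing signs by unit vectors $\bv_i\in\R^n$, with inner products $\rho_{ij}=\langle\bv_i,\bv_j\rangle$, gives the upper bound
\begin{equation}\label{eq:sdp}
\SDP(G)=\max\Big\{\frac12\sum_{(i,j)\in E}w_{ij}(1-\rho_{ij}):\;\;\rho_{ij}+\rho_{il}+\rho_{jl}\ge-1\ \text{ for all } i,j,l\Big\}\,.
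\end{equation}
The constraints in \eqref{eq:sdp} are known as triangle inequalities. Goemans and Williamson \cite{GW95} round a solution by drawing a standard Gaussian vector $\bg$ and setting $\tau_i=\sign\langle\bg,\bv_i\rangle$. This cuts the edge $(i,j)$ with probability $\arccos(\rho_{ij})/\pi$, and hence achieves the approximation ratio
\begin{equation}\label{eq:alpha}
\aGW=\min_{-1\le\rho<1}\frac{2\arccos\rho}{\pi(1-\rho)}\approx0.87856\,.
\end{equation}
The minimum is attained at a single point $\rho_*\approx-0.689$. By \cite{KKMO07,MOO10}, this ratio is optimal on general graphs under the Unique Games Conjecture \cite{Kho02}, which we now recall.

\begin{definition}
A unique game $\cU$ with $R$ labels consists of a bipartite graph $(A,B,E_\cU)$ without isolated vertices and a permutation $\pi_{ab}$ of $[R]$ for each edge. A labeling $\lambda:A\cup B\to[R]$ satisfies the edge $(a,b)$ if $\pi_{ab}(\lambda(b))=\lambda(a)$. The value $\val(\cU)$ is the largest fraction of edges satisfied by one labeling.
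\end{definition}

\begin{assumption}[Unique Games Conjecture]\label{ass:ugc}
For every $\eta>0$ there is $R$ such that it is NP-hard to distinguish unique games with $R$ labels and value at least $1-\eta$ from those with value at most $\eta$.
\end{assumption}

Bounding the degree makes the problem easier. For maximum degree $k$, Feige, Karpinski and Langberg \cite{FKL02} obtained the ratio $\aGW+\Omega(k^{-4})$. The additive term was raised to $\Omega(k^{-3})$ by Flor\'en \cite{Flo16}, and to $\Omega(1/(k^2\log k))$ by Hsieh and Kothari \cite{HK23}. In the other direction, Trevisan's degree reduction \cite{Tre01}, combined with \cite{KKMO07,MOO10}, shows under Assumption~\ref{ass:ugc} that the additive term is $O(k^{-1/2})$. These are the best bounds we know of, and they leave the exponent of $k$ anywhere between $1/2$ and $2$.

We show that the exponent is $1$. Our first result is unconditional. Its hypothesis holds if $G$ has maximum degree at most $k$, or is $k$-degenerate.

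\begin{theorem}\label{thm:alg}
There are an absolute constant $c>0$ and a randomized polynomial time algorithm with the following property. Given $k\ge2$ and a weighted graph $G$ that admits an orientation with all out-degrees at most $k$, the algorithm outputs $\bsigma^{\rm alg}\in\{-1,+1\}^n$ such that
\[
\E\,\cut(\bsigma^{\rm alg})\ge\Big(\aGW+\frac{c}{k\log k}\Big)\SDP(G)\,.
\]
\end{theorem}

\begin{theorem}\label{thm:hard}
There is an absolute constant $C$ such that, for all $k\ge2$ and $\rho\in(-1,0)$, there is $\eta>0$ for which the following holds. For each $R$, a randomized polynomial time reduction maps a unique game $\cU$ with $R$ labels to an integer $m$ and a simple unweighted graph $G$ with maximum degree at most $k$ and at most $m$ edges, so that with probability at least $4/5$,
\begin{align}
\val(\cU)\ge1-\eta\quad&\Longrightarrow\quad\MCUT(G)\ge\Big(\frac{1-\rho}{2}-\frac Ck\Big)m\,,\label{eq:yes}\\
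\val(\cU)\le\eta\quad&\Longrightarrow\quad\MCUT(G)\le\Big(\frac{\arccos\rho}{\pi}+\frac{C}{|\rho|k}\Big)m\,.\label{eq:no}
\end{align}
Consequently there is an absolute constant $C'$ such that, if Assumption~\ref{ass:ugc} holds and $\mathsf{NP}\not\subseteq\mathsf{BPP}$, no randomized polynomial time algorithm achieves the ratio $\aGW+C'/k$ on graphs of maximum degree $k$.
\end{theorem}

Informally, the rate $1/k$ is a product of two factors $1/\sqrt k$. After hyperplane rounding, the average sign of the neighbors of a vertex fluctuates at scale $1/\sqrt k$. Only the vertices that lie within distance $1/\sqrt k$ of the hyperplane can profit from this fluctuation.

Our approach is related to the work of El Alaoui, Montanari and Sellke \cite{EMS23} on locally treelike regular graphs. They build a martingale at each vertex, whose increments are sums of messages arriving along directed edges. A message does not depend on the randomness of its receiver. This makes the increments orthogonal to the past, while leaving each of them correlated with the state of the senders. Running the martingales until they reach $\pm1$, they cut a fraction $1/2+(\mathsf P_\star-o(1))/\sqrt k$ of the edges, where $\mathsf P_\star$ is the Parisi constant. This matches the optimum for random regular graphs \cite{DMS17}. (The property of the Parisi minimizer that they assume is proved in \cite{Che26}.)

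Similar martingale increments appear twice in our proofs. In the algorithm, the martingale at vertex $i$ starts at $\langle\bg,\bv_i\rangle$. Since there is no tree structure, we make the messages independent of their receiver by orthogonal projection, and a single round of messages then suffices. In the reduction, we show that a martingale which has not reached $\pm1$ can be continued at a definite profit. Therefore every nearly optimal fractional cut of the hard instance is nearly integral, and random sparsification has little room to help it.

The algorithms of \cite{FKL02,Flo16,HK23} also reconsider vertices close to the hyperplane. They use a fixed window, narrow enough that the signs of the neighbors typically do not change across it. Our window is random and much wider, and we control the resulting errors by taking the messages to be polynomials of low degree. Lemmas~\ref{lem:angle} and~\ref{lem:signal} adapt the use of the triangle inequalities and of the arcsine series in \cite{FKL02,HK23}. Our reduction composes those of \cite{KKMO07} and \cite{Tre01}, and the improvement comes from its analysis. Lemma~\ref{lem:deficit} is a variant of the functional forms of Borell's inequality in \cite{MN15,DMN16}.

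\begin{remark}
A factor $\log k$ separates the two theorems, and we do not know where the truth lies within this range. Throughout, we disregard the exponentially small errors made in solving \eqref{eq:sdp} and in sampling from real-valued distributions.
\end{remark}

\paragraph{Organization of the paper.} Section~\ref{sec:mp} defines the algorithm for a general non-linearity and bounds its gain over hyperplane rounding. In Section~\ref{sec:nonlin} we choose the non-linearity and prove Theorem~\ref{thm:alg}. Section~\ref{sec:hard} contains the proof of Theorem~\ref{thm:hard}. We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function. The letters $c,C$ denote positive absolute constants that may change from line to line.

\section{A message passing algorithm for general graphs}\label{sec:mp}

\subsection{Algorithm definition}

The algorithm has two parameters: a step size $\delta>0$, and an odd function $F:\R\to\R$ that is square integrable for the Gaussian measure.

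Fix an optimal solution $(\bv_i)$ of \eqref{eq:sdp}. We call an edge \emph{critical} if $\rho_{ij}\in[-4/5,-1/3]$, and denote the set of critical edges by $E_0$. Let $\di$ be the set of vertices joined to $i$ by a critical edge, and put
\[
W_i=\sum_{j\in\di}w_{ij}\,,\qquad W=\sum_{(i,j)\in E_0}w_{ij}\,,\qquad p_{ij}=\frac{w_{ij}}{W_i}\,.
\]
We write $\cut_0$ for the weight of the critical edges in a cut. Vertices with $\di=\emptyset$ are omitted from sums over $i$.

Draw $\bg\sim\mathsf N(0,\bm I_n)$ and initialize $x_i=\langle\bg,\bv_i\rangle$. For $j\in\di$, the \emph{innovation} of $j$ relative to $i$ is
\begin{equation}\label{eq:innov}
y_{j\to i}=\frac{x_j-\rho_{ij}x_i}{\sqrt{1-\rho_{ij}^2}}=\langle\bg,\be_{j\to i}\rangle\,,\qquad
\be_{j\to i}=\frac{\bv_j-\rho_{ij}\bv_i}{\sqrt{1-\rho_{ij}^2}}\,.
\end{equation}
The messages, the node quantities and the updated states are
\begin{equation}\label{eq:update}
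u_{j\to i}=F(y_{j\to i})\,,\qquad u_i=\sum_{j\in\di}p_{ij}\,u_{j\to i}\,,\qquad z_i=x_i-\delta u_i\,,
\end{equation}
with $u_i=0$ if $\di=\emptyset$. Set $\tau_i=\sign(x_i)$ and $\sigma_i=\sign(z_i)$. The output $\bsigma^{\rm alg}$ is the better of the two cuts $\btau$ and $\bsigma$.

Each $\be_{j\to i}$ is a unit vector orthogonal to $\bv_i$. Hence the family $(y_{j\to i})_{j\in\di}$ is independent of $x_i$, whatever cycles $G$ may contain. In particular $\E\{u_i\,|\,x_i\}=0$, so that $(x_i,z_i)$ is a martingale. Its increment is meant to correlate with
\begin{equation}
H_i=\sum_{j\in\di}p_{ij}\sign(y_{j\to i})\,,
\end{equation}
which is the average sign that the neighbors of $i$ would have if $x_i$ were zero.

\subsection{A special case}

The scale of the gain is easiest to see when the innovations behave like messages on a tree. Suppose that $G$ is $k$-regular with unit weights, that all edges are critical, and that the $k$ innovations at each vertex are independent. Take $F=\sign$. Then $u_i=H_i$ and $\E\{u_iH_i\}=\E\{u_i^2\}=1/k$. Moreover $|u_i|\le M:=1/k+|u_i-u_{j\to i}/k|$, where $M$ is independent of $y_{j\to i}$ and $\E M^2\le2/k$. This gives
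\[
\E\big\{|u_i|\,\one(|y_{j\to i}|\le3\delta|u_i|)\big\}\le3\delta\,\E M^2\le6\delta/k\,.
\]
By Proposition~\ref{prop:gain} below, $\bsigma$ cuts at least $(c\delta-C\delta^2)|E|/k$ more edges than $\btau$ in expectation. For a small constant $\delta$ this is of order $|E|/k$.

For correlated innovations two difficulties arise. The terms of $H_i$ may cancel, and $u_i$ may be large precisely when many innovations are close to zero. The choice of $F$ in Section~\ref{sec:nonlin} deals with both.

\subsection{Analysis on an edge}

\begin{proposition}\label{prop:gain}
For any $F$ and $\delta$ as above,
\begin{align*}
\E\,\cut_0(\bsigma)-\E\,\cut_0(\btau)\ge{}&\sum_iW_i\Big(\frac{\delta}{\sqrt{2\pi}}\E\{u_iH_i\}-\frac{\delta^2}{8}\E\{u_i^2\}\Big)\\
&-\frac{4\delta}{\sqrt{2\pi}}\sum_i\sum_{j\in\di}w_{ij}\,\E\big\{|u_i|\,\one(|y_{j\to i}|\le3\delta|u_i|)\big\}\,.
\end{align*}
\end{proposition}

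\begin{proof}
Let $\cE_i$ be the event that $x_i$ lies strictly between $0$ and $\delta u_i$. Almost surely,
\[
D_i:=\sigma_i-\tau_i=-2\sign(u_i)\one_{\cE_i}\,.
\]
For $j\in\di$ define $\cB_{j\to i}=\cE_i\cap\{|y_{j\to i}|\le3\delta|u_i|\}$. Recall that $x_j=\rho_{ij}x_i+(1-\rho_{ij}^2)^{1/2}y_{j\to i}$ and $|\rho_{ij}|\le4/5$. On $\cE_i\setminus\cB_{j\to i}$, the first term has absolute value at most $\frac45\delta|u_i|$, and the second has absolute value greater than $\frac95\delta|u_i|$. Therefore
\begin{equation}\label{eq:good}
\tau_j=\sign(y_{j\to i})\quad\text{and}\quad|x_j|>\delta|u_i|\qquad\text{on }\cE_i\setminus\cB_{j\to i}\,.
\end{equation}
The first statement in \eqref{eq:good} implies
\[
-\tfrac12D_i\tau_j\ge\sign(u_i)\one_{\cE_i}\sign(y_{j\to i})-2\cdot\one_{\cB_{j\to i}}\,.
\]
Next suppose that $\cE_i$ and $\cE_j$ both occur, and say $|u_i|\ge|u_j|$. Then $|x_j|\le\delta|u_i|$, so $\cB_{j\to i}$ occurs by the second statement in \eqref{eq:good}. Hence
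\[
-\tfrac12D_iD_j\ge-2\big(\one_{\cB_{j\to i}}+\one_{\cB_{i\to j}}\big)\,.
\]
Since $\sigma_i\sigma_j-\tau_i\tau_j=D_i\tau_j+\tau_iD_j+D_iD_j$, summing over the critical edges gives
\begin{equation}\label{eq:pathwise}
\cut_0(\bsigma)-\cut_0(\btau)\ge\sum_iW_i\sign(u_i)\one_{\cE_i}H_i-4\sum_i\sum_{j\in\di}w_{ij}\one_{\cB_{j\to i}}\,.
\end{equation}

To take the expectation of the terms indexed by $i$, condition on $(y_{j\to i})_{j\in\di}$. This fixes $u_i$ and $H_i$, and leaves $x_i$ standard Gaussian. The conditional mean of $\sign(u_i)\one_{\cE_i}$ is therefore $\Phi(\delta u_i)-1/2$, and the conditional probability of $\cE_i$ is at most $\delta|u_i|/\sqrt{2\pi}$. The claim follows from $|H_i|\le1$ and the Taylor bound $|\Phi(t)-1/2-t/\sqrt{2\pi}|\le t^2/8$.
\end{proof}

\section{The non-linearity}\label{sec:nonlin}

Let $(h_\ell)_{\ell\ge0}$ be the orthonormal Hermite polynomials. Recall that $\E\{h_\ell(y)h_{\ell'}(y')\}=r^\ell\one(\ell=\ell')$ if $y,y'$ are jointly Gaussian, centered, with unit variances and correlation $r$. Write $\sign=\sum_\ell s_\ell h_\ell$, where $s_\ell=0$ for even $\ell$. We take
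\begin{equation}\label{eq:choice}
F=\sum_{\ell\le L}s_\ell h_\ell\,,\qquad L=4\Big\lceil\frac12\log_2(8k)\Big\rceil\,,\qquad\delta=\frac{1}{200\sqrt L}\,.
\end{equation}

\subsection{Size of the increments}

\begin{lemma}\label{lem:angle}
For all $j,l\in\di$ we have $\langle\be_{j\to i},\be_{l\to i}\rangle\ge-1/2$.
\end{lemma}

\begin{proof}
By the triangle inequality in \eqref{eq:sdp}, $\rho_{jl}-\rho_{ij}\rho_{il}\ge-(1+\rho_{ij})(1+\rho_{il})$. Hence
\[
\langle\be_{j\to i},\be_{l\to i}\rangle=\frac{\rho_{jl}-\rho_{ij}\rho_{il}}{\sqrt{(1-\rho_{ij}^2)(1-\rho_{il}^2)}}\ge-\sqrt{\frac{1+\rho_{ij}}{1-\rho_{ij}}\cdot\frac{1+\rho_{il}}{1-\rho_{il}}}\,.
\]
Each fraction under the last square root is at most $1/2$, because $\rho_{ij},\rho_{il}\le-1/3$.
\end{proof}

\begin{lemma}\label{lem:signal}
With the choice \eqref{eq:choice}, $\E\{u_iH_i\}=\E\{u_i^2\}$ for every $i$. If $G$ has an orientation with out-degrees at most $k$, then
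\[
\sum_iW_i\,\E\{u_i^2\}\ge\frac{W}{40k\sqrt L}\,.
\]
\end{lemma}

\begin{proof}
Expanding in Hermite polynomials,
\[
\E\{u_iH_i\}=\E\{u_i^2\}=\sum_{\ell\le L}s_\ell^2\,S_{i,\ell}\,,\qquad
S_{i,\ell}:=\sum_{j,l\in\di}p_{ij}p_{il}\langle\be_{j\to i},\be_{l\to i}\rangle^\ell\,.
\]
We have $S_{i,\ell}\ge0$, since it is the second moment of $\sum_jp_{ij}h_\ell(y_{j\to i})$. For $\ell>L/2$, separating the diagonal terms and using Lemma~\ref{lem:angle} gives
\[
S_{i,\ell}\ge\sum_{j\in\di}p_{ij}^2-2^{-L/2}\ge\sum_{j\in\di}p_{ij}^2-\frac1{8k}\,.
\]
The identity $\sum_\ell s_\ell^2r^\ell=\frac2\pi\arcsin r$ shows that $s_\ell^2=\frac{2}{\pi\ell}\binom{2a}{a}4^{-a}$ for $\ell=2a+1$. Since $\binom{2a}a4^{-a}\ge1/(2\sqrt a)$ for $a\ge1$, we get $s_\ell^2\ge\frac25\ell^{-3/2}$ for odd $\ell\ge3$. There are $L/4$ odd integers in $(L/2,L]$, and so
\begin{equation}\label{eq:ui}
\E\{u_i^2\}\ge\frac{1}{10\sqrt L}\Big(\sum_{j\in\di}p_{ij}^2-\frac1{8k}\Big)\,.
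\end{equation}
Let $W_i^+$ be the weight of the critical edges oriented out of $i$. Then $\sum_iW_i^+=W$ and $\sum_iW_i=2W$. Applying the Cauchy--Schwarz inequality twice,
\[
\sum_iW_i\sum_{j\in\di}p_{ij}^2\ge\sum_i\frac{(W_i^+)^2}{kW_i}\ge\frac{W}{2k}\,.
\]
Multiply \eqref{eq:ui} by $W_i$ and sum over $i$ to conclude.
\end{proof}

\subsection{A small-ball estimate}

The next lemma bounds the last term of Proposition~\ref{prop:gain}. It says that a polynomial of low degree cannot concentrate much near a hyperplane.

\begin{lemma}\label{lem:smallball}
Let $P$ be a polynomial in $\bg$ of degree at most $L$, where $L\ge2$, and let $y=\langle\bg,\be\rangle$ for a unit vector $\be$. Then
\[
\E\big\{|P|\,\one(|y|\le|P|)\big\}\le8\sqrt L\;\E\{P^2\}\,.
\]
\end{lemma}

\begin{proof}
By conditioning on the component of $\bg$ orthogonal to $\be$, we may assume $P=\sum_{\ell\le L}a_\ell h_\ell(y)$. Put $r=1-1/L$, so that $r^L\ge1/4$ and $1-r^2\ge1/L$. For $|t|\le1$, Mehler's formula gives
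\[
\sum_{\ell\le L}h_\ell(t)^2\le4\sum_{\ell\ge0}r^\ell h_\ell(t)^2=\frac{4}{\sqrt{1-r^2}}\exp\Big(\frac{rt^2}{1+r}\Big)\le7\sqrt L\,.
\]
By the Cauchy--Schwarz inequality, $M:=\max_{|t|\le1}|P(t)|$ satisfies $M^2\le7\sqrt L\,\E\{P^2\}$. The event $\{|y|\le1\}$ contributes at most $M\,\P(|y|\le M)\le M^2$ to the expectation in the lemma. On the event $\{1<|y|\le|P|\}$ we have $|P|\le P^2$, so this event contributes at most $\E\{P^2\}$.
\end{proof}

\subsection{Rounding and proof of Theorem~\ref{thm:alg}}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Lemma~\ref{lem:smallball}, applied to $P=3\delta u_i$, gives
\[
\E\big\{|u_i|\,\one(|y_{j\to i}|\le3\delta|u_i|)\big\}\le24\,\delta\sqrt L\;\E\{u_i^2\}\,.
\]
Inserting this bound and Lemma~\ref{lem:signal} into Proposition~\ref{prop:gain}, we obtain
\begin{equation}\label{eq:gain}
\E\,\cut_0(\bsigma)-\E\,\cut_0(\btau)\ge\frac{\delta\,(1-100\,\delta\sqrt L)}{\sqrt{2\pi}}\sum_iW_i\,\E\{u_i^2\}\ge\eps W\,,\qquad\eps:=\frac{1}{50000\,kL}\,.
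\end{equation}

It remains to account for the edges outside $E_0$. Let $S_0$ and $S_1$ be the contributions of $E_0$ and $E\setminus E_0$ to $\SDP(G)$. Let $T_1$ be the expected weight of the edges of $E\setminus E_0$ cut by $\btau$. The function minimized in \eqref{eq:alpha} is continuous, diverges as $\rho\to1$, and has its only minimizer inside $(-4/5,-1/3)$. Hence there is an absolute constant $c_1>0$ such that $(1-c_1)T_1\ge\aGW S_1$. It follows that
\begin{equation}\label{eq:first}
\E\,\cut(\btau)\ge\aGW\,\SDP(G)+c_1T_1\,.
\end{equation}
On the other hand, $W\ge S_0$ and $(\aGW+\eps)S_1\le2T_1$, so \eqref{eq:gain} yields
\begin{equation}\label{eq:second}
\E\,\cut(\bsigma)\ge(\aGW+\eps)S_0\ge(\aGW+\eps)\SDP(G)-2T_1\,.
\end{equation}
Averaging \eqref{eq:first} and \eqref{eq:second} with weights proportional to $2$ and $c_1$ eliminates $T_1$:
\[
\E\,\cut(\bsigma^{\rm alg})\ge\Big(\aGW+\frac{c_1\eps}{2+c_1}\Big)\SDP(G)\,.
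\]
Since $L\le C\log k$, this is the claim.
\end{proof}

\section{Hardness for large degree}\label{sec:hard}

We measure how undecided a fractional spin $s\in[-1,1]$ is by
\begin{equation}
\cI(s)=2\varphi\Big(\Phi^{-1}\Big(\frac{1+s}{2}\Big)\Big)\,,\qquad\cI(\pm1)=0\,.
\end{equation}
This is a rescaling of the Gaussian isoperimetric function. We use the following standard facts: $\cI$ is even and concave, $0\le\cI\le1$, and
\begin{equation}\label{eq:Ilower}
\cI(1-2p)\ge c\,p\sqrt{\log(1/p)}\qquad\text{for }0<p\le1/2\,.
\end{equation}
Suppose that a cut has average undecidedness $J$ in this sense. We will show that it loses an amount of order $J^2$ in the hard instance, and that sparsification returns at most $O(J/\sqrt k+1/k)$ to it.

\subsection{Continuing an undecided martingale}

For $f:\{-1,+1\}^R\to\R$ with Fourier coefficients $\hat f(S)$, write
\[
\Stab_r(f)=\sum_Sr^{|S|}\hat f(S)^2\,,\qquad\Inf_l(f)=\sum_{S\ni l}\hat f(S)^2\,,\qquad\Inf_l^{\le D}(f)=\sum_{S\ni l,\,|S|\le D}\hat f(S)^2\,.
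\]
Thus $\Stab_r(f)=\E\{f(x)f(x')\}$, where the pairs $(x_l,x_l')$ are independent pairs of uniform signs with correlation $r$. Also $\Inf_l(f)=\E\{(\nabla_lf)^2\}$, where $\nabla_lf$ is half the difference between the values of $f$ at $x_l=+1$ and at $x_l=-1$.

\begin{theorem}[Majority is Stablest \cite{MOO10}]\label{thm:mis}
For all $r\in(0,1)$ and $\eps>0$ there is $\theta_0>0$ such that the following holds in every dimension. If $f$ takes values in $[-1,1]$, has mean zero, and has all influences at most $\theta_0$, then $\Stab_r(f)\le\frac2\pi\arcsin r+\eps$.
\end{theorem}

\begin{lemma}\label{lem:deficit}
For all $r\in(0,1)$ and $\eps>0$ there are $D\ge1$ and $\theta>0$ such that the following holds for every $R$. If $f:\{-1,+1\}^R\to[-1,1]$ satisfies $\max_l\Inf_l^{\le D}(f)\le\theta$, then
\[
-\Stab_{-r}(f)\le\frac2\pi\arcsin r-r\big(\E\,\cI(f)\big)^2+\eps\,.
\]
\end{lemma}

\begin{proof}
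Let $\theta_0$ be given by Theorem~\ref{thm:mis} for $r$ and $\eps/2$. We may assume $\eps\le1$. Put $\gamma=\eps(1-r)/4$, and choose $D,\theta$ so that $\theta+(1-\gamma)^{2D}\le\theta_0^2$.

Let $\tilde f$ be obtained from the odd part $(f(x)-f(-x))/2$ by applying the noise operator, which multiplies the coefficient of $S$ by $(1-\gamma)^{|S|}$. Then $\tilde f$ takes values in $[-1,1]$, has mean zero, and has all influences at most $\theta_0^2$. Since $r^j(1-(1-\gamma)^{2j})\le2\gamma jr^j\le\eps/2$ for all $j$,
\begin{equation}\label{eq:smooth}
-\Stab_{-r}(f)\le\Stab_r(\tilde f)+\eps/2\,,\qquad\E\,\cI(\tilde f)\ge\E\,\cI(f)\,.
\end{equation}
The second inequality is Jensen's, as $\cI$ is even and concave.

We now extend $\tilde f$ by a martingale increment. Let $\xi\in\{-1,+1\}^N$ be uniform and independent of $x$, and put $Z=N^{-1/2}\sum_b\xi_b$. Given $Z=z$, let $\Theta$ be uniform on $[2\P(Z<z)-1,\,2\P(Z\le z)-1]$. Unconditionally, $\Theta$ is uniform on $[-1,1]$. Define
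\[
\Psi(s,z)=\E\{\sign(s+\Theta)\,|\,Z=z\}\,,\qquad\Gamma(x,\xi)=\Psi(\tilde f(x),Z)\,.
\]
The function $\Psi$ takes values in $[-1,1]$, is non-decreasing in both arguments, and satisfies $\E\Psi(s,Z)=s$. In particular $\E\{\Gamma\,|\,x\}=\tilde f(x)$ and $\E\Gamma=0$.

For a coordinate $x_l$, monotonicity in $s$ gives
\[
\Inf_l(\Gamma)\le\E|\nabla_l\Gamma|=\E|\nabla_l\tilde f|\le\theta_0\,.
\]
For a coordinate $\xi_b$, monotonicity in $z$ and symmetry give
\[
\Inf_b(\Gamma)\le\E\nabla_b\Gamma=\E\{\Gamma\xi_b\}=N^{-1/2}\E\{\Gamma Z\}\le N^{-1/2}\,.
\]
So Theorem~\ref{thm:mis} applies to $\Gamma$ when $N$ is large. In the sum defining $\Stab_r(\Gamma)$, keep only the sets that contain no coordinate of $\xi$, and the singletons $\{\xi_b\}$. This yields
\begin{equation}\label{eq:continue}
\Stab_r(\tilde f)+r\big(\E\{\Gamma Z\}\big)^2\le\Stab_r(\Gamma)\le\frac2\pi\arcsin r+\frac\eps2\,.
\end{equation}
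As $N\to\infty$, the pair $(Z,\Theta)$ converges in law to $(Z_\infty,2\Phi(Z_\infty)-1)$ with $Z_\infty$ standard Gaussian, and $\E Z^2=1$. Hence, for each $s$,
\[
\E\{Z\Psi(s,Z)\}\longrightarrow\E\big\{Z_\infty\sign(s+2\Phi(Z_\infty)-1)\big\}=\cI(s)\,.
\]
Thus $\E\{\Gamma Z\}\to\E\,\cI(\tilde f)$, and the lemma follows from \eqref{eq:smooth} and \eqref{eq:continue}.
\end{proof}

\subsection{The reduction}\label{sec:reduction}

Fix $k$ and $\rho$, and put $r=-\rho$. Take $D,\theta$ from Lemma~\ref{lem:deficit} with $\eps=1/k$, and let $\eta=\min\{1/k,\,\theta^2/(8Dk)\}$.

Let $\cU$ be a unique game. For each $b\in B$ and $x\in\{-1,+1\}^R$, create a \emph{cloud} of $t\deg(b)$ vertices. There are $M=2^R|B|$ clouds and $n=t2^R|E_\cU|\ge tM$ vertices. We choose $t$, polynomial in the size of $\cU$, so that $t\ge10k^2\log(n+1)$.

A random pair of vertices $(i,j)$ is generated as follows.
\begin{enumerate}
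\item Draw $a\in A$ with probability proportional to its degree, and two independent uniform neighbors $b,b'$ of $a$.
\item Draw uniform $x,x'\in\{-1,+1\}^R$ whose coordinate pairs are independent with correlation $\rho$.
\item Draw $i$ and $j$ independently and uniformly from the clouds $(b,x\circ\pi_{ab})$ and $(b',x'\circ\pi_{ab'})$, where $(x\circ\pi)_l=x_{\pi(l)}$.
\end{enumerate}
Each of $i$ and $j$ is uniform among the $n$ vertices. For $\bsigma\in\{-1,+1\}^n$, let $f_b(x)$ be the average of $\bsigma$ over the cloud $(b,x)$, and define
\begin{equation}\label{eq:J}
J(\bsigma)=\sum_{b,x}\frac{t\deg(b)}{n}\,\cI(f_b(x))\,.
\end{equation}

\begin{proposition}\label{prop:dense}
If $\val(\cU)\ge1-\eta$, then some $\bsigma$ with $J(\bsigma)=0$ has $\P(\sigma_i\ne\sigma_j)\ge(1-\rho)/2-2/k$. If $\val(\cU)\le\eta$, then every $\bsigma$ satisfies
\[
\P(\sigma_i\ne\sigma_j)\le\frac{\arccos\rho}{\pi}-\frac r2J(\bsigma)^2+\frac1k\,.
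\]
\end{proposition}

\begin{proof}
We follow \cite{KKMO07}, keeping track of $J$. Given a labeling $\lambda$ of value at least $1-\eta$, assign the sign $x_{\lambda(b)}$ to the whole cloud $(b,x)$. With probability at least $1-2\eta$, both $(a,b)$ and $(a,b')$ are satisfied, and then $\sigma_i\sigma_j=x_{\lambda(a)}x'_{\lambda(a)}$. This proves the first claim.

For the second, let $\bar f_a(x)$ be the average of $f_b(x\circ\pi_{ab})$ over the neighbors $b$ of $a$. Then $\E\{\sigma_i\sigma_j\}=\E_a\Stab_\rho(\bar f_a)$. Call $a$ \emph{bad} if $\Inf^{\le D}_l(\bar f_a)>\theta$ for some $l$, and let $\beta$ be the probability that $a$ is bad.

Give each bad $a$ such a label $l$. By convexity of $\Inf_l^{\le D}$, a fraction at least $\theta/2$ of its neighbors $b$ satisfy $\Inf^{\le D}_{l'}(f_b)\ge\theta/2$ for $l'=\pi_{ab}^{-1}(l)$. For each $b$, at most $2D/\theta$ coordinates have such a large influence, and we label $b$ with one of them at random, if there are any. In expectation this satisfies a fraction at least $\beta\theta^2/(4D)$ of the edges. Therefore $\beta\le4D\eta/\theta^2\le1/(2k)$.

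Lemma~\ref{lem:deficit} applies to $\bar f_a$ when $a$ is not bad. When $a$ is bad, its conclusion holds trivially after adding $2$ to the right-hand side. Consequently
\[
-\E\{\sigma_i\sigma_j\}\le\frac2\pi\arcsin r-r\,\E_a\big\{\big(\E_x\cI(\bar f_a(x))\big)^2\big\}+\frac2k\le\frac2\pi\arcsin r-rJ(\bsigma)^2+\frac2k\,,
\]
where the last step uses Jensen's inequality for the square and for $\cI$. Finally, $\frac12+\frac1\pi\arcsin r=\frac1\pi\arccos\rho$.
\end{proof}

\subsection{Sparsification}

Let $m=\lfloor kn/8\rfloor$, and draw $m$ independent pairs $(i_e,j_e)$ as in Section~\ref{sec:reduction}. Define
\[
X(\bsigma)=\frac1m\sum_{e=1}^m\big(\sigma_{i_e}\sigma_{j_e}-\E\{\sigma_{i_e}\sigma_{j_e}\}\big)\,.
\]
A union bound over all $\bsigma$ gives $|X(\bsigma)|\le C/\sqrt k$, which is the estimate behind \cite{Tre01}. Chaining gives a better bound for cuts that are nearly constant on clouds.

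\begin{lemma}\label{lem:sparse}
With probability at least $9/10$, every $\bsigma\in\{-1,+1\}^n$ satisfies
\[
|X(\bsigma)|\le C\Big(\frac{J(\bsigma)}{\sqrt k}+\frac1k\Big)\,.
\]
\end{lemma}

\begin{proof}
The \emph{profile} of $\bsigma$ is the list of its cloud averages. There are at most $(n+1)^M$ profiles. Let $\bsigma^0$ assign to each cloud its majority sign under $\bsigma$, with ties resolved as $+1$. Let $p\le1/2$ denote the fraction of a given cloud on which $\bsigma$ and $\bsigma^0$ differ.

Let $Q$ be the least positive integer with $2^{2^Q}\ge k$, so that $2^Q\le2\log_2k$. For $1\le q\le Q$, a cloud has \emph{level} $q$ if $2^{-2^q}<p\le2^{-2^{q-1}}$. All other clouds have level $Q+1$. Let $\bsigma^q$ agree with $\bsigma$ on the clouds of level at most $q$ and with $\bsigma^0$ elsewhere, so that $\bsigma^{Q+1}=\bsigma$. Let $\mu_qn$ be the number of vertices at which $\bsigma^q$ and $\bsigma^{q-1}$ differ. The profile determines $\bsigma^0$, the levels and the $\mu_q$. We have $\mu_{Q+1}\le1/k$, and \eqref{eq:Ilower} gives
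\begin{equation}\label{eq:aq}
\sum_{q=1}^Qa_q^2\le CJ(\bsigma)\,,\qquad a_q:=\big(2^{q/2}\mu_q\big)^{1/2}\,.
\end{equation}
Using $\binom{N}{pN}\le\exp(Np\log(e/p))$ in each cloud, the number of pairs $(\bsigma^{q-1},\bsigma^q)$ compatible with a given profile is at most $e^{n\Lambda_q}$, where
\[
\Lambda_q=2\sum_{l=1}^q2^l\mu_l\quad(1\le q\le Q)\,,\qquad\Lambda_{Q+1}=1\,.
\]

Put $Y_q=X(\bsigma^q)-X(\bsigma^{q-1})$ for $q\ge1$. For a fixed pair, $Y_q$ is the centered average of $m$ independent variables that are bounded by $2$ and are non-zero with probability at most $2\mu_q$. By Bernstein's inequality, for each $T>0$,
\[
|Y_q|\le C\big(\sqrt{\mu_qT/m}+T/m\big)
\]
with probability at least $1-2e^{-T}$. The same holds for $Y_0=X(\bsigma^0)$, with $\mu_0=1$ and $\Lambda_0=0$. Take $T=n(\Lambda_q+k^{-2})$, and a union bound over profiles, levels and pairs. Since $n/k^2\ge10M\log(n+1)$, the total probability of failure is at most $2(Q+2)(n+1)^{-9M}\le1/10$. Otherwise, using $m\ge kn/16$, every $\bsigma$ satisfies
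\[
|X(\bsigma)|\le C\sum_{q=0}^{Q+1}\Big(\sqrt{\frac{\mu_q\Lambda_q}{k}}+\frac{\Lambda_q}{k}\Big)+\frac{C(Q+2)}{k^{3/2}}\,.
\]
The last term, and the term with $q=Q+1$, are $O(1/k)$. The term with $q=0$ vanishes. For the others,
\begin{align*}
\sum_{q=1}^Q\sqrt{\mu_q\Lambda_q}&\le\sqrt2\sum_{1\le l\le q\le Q}2^{(l-q)/4}a_la_q\le C\sum_{q=1}^Qa_q^2\,,\\
\sum_{q=1}^Q\Lambda_q&\le2Q\,2^{Q/2}\sum_{q=1}^Qa_q^2\le C\sqrt k\sum_{q=1}^Qa_q^2\,.
\end{align*}
Together with \eqref{eq:aq}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Discard a sampled pair if it is a loop, if another sampled pair has the same endpoints, or if one of its endpoints belongs to at least $k$ other sampled pairs. The remaining pairs form a simple graph $G$ of maximum degree at most $k$.

Every cloud has at least $t\ge k^2$ vertices, so for a given pair the first two events have probabilities at most $1/t$ and $2m/(nt)$. The number of other pairs containing a given vertex is binomial with mean at most $k/4$, so the third event has probability at most $2(e/4)^k$. The sum of these three bounds is $O(1/k)$. By Markov's inequality, with probability at least $9/10$ we discard at most $Cm/k$ pairs. Assume that this event and the event of Lemma~\ref{lem:sparse} both occur.

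The fraction of sampled pairs cut by $\bsigma$ is $\P(\sigma_i\ne\sigma_j)-X(\bsigma)/2$. If $\val(\cU)\ge1-\eta$, applying this to the cut from Proposition~\ref{prop:dense} gives \eqref{eq:yes}. If $\val(\cU)\le\eta$, then
\[
\frac{\MCUT(G)}{m}\le\frac{\arccos\rho}{\pi}+\frac Ck+\max_{J\ge0}\Big\{\frac{CJ}{\sqrt k}-\frac r2J^2\Big\}=\frac{\arccos\rho}{\pi}+\frac Ck+\frac{C^2}{2rk}\,,
\]
which gives \eqref{eq:no}.

For the last assertion take $\rho=\rho_*$ and put $\kappa=(1-\rho_*)/2$, so that $\arccos(\rho_*)/\pi=\aGW\kappa$. The two bounds become $(\kappa-C_1/k)m$ and $(\aGW\kappa+C_1/k)m$, for an absolute constant $C_1$. Let $C'=(2C_1+1)/\kappa$, and suppose that an algorithm achieves the ratio $\aGW+C'/k$ in expectation. This ratio is necessarily at most $1$. When \eqref{eq:yes} applies, the cut that the algorithm returns therefore has expected size at least $(\aGW\kappa+(C_1+1)/k)m$. As no cut is larger than $m$, its size exceeds $(\aGW\kappa+C_1/k)m$ with probability at least $1/k$. When \eqref{eq:no} applies, no such cut exists. Running the algorithm $O(k)$ times thus distinguishes the two kinds of unique games with bounded error. Under Assumption~\ref{ass:ugc}, this implies $\mathsf{NP}\subseteq\mathsf{BPP}$.
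\end{proof}

\end{document}
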